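# A short proof of the Szewczak–Weiss theorem on null-additive γ-sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming $\mathfrak p=\operatorname{non}(\mathcal N_{\rm add})=\mathfrak c$, Szewczak and Weiss constructed a γ-set whose continuous images in the Cantor cube are all null-additive, but which contains a homeomorphic copy of a set that is not null-additive. We give a short, self-contained proof of their theorem from one compactness lemma. The construction makes no reference to covers, and the proof uses no earlier theorem about γ-sets or null-additive sets. It works with $\mathfrak d$ in place of $\mathfrak c$, which is a strictly weaker hypothesis.

## 1. Introduction

### Definitions

We write $\omega=\{0,1,\dots\}$ and identify $n$ with $\{0,\dots,n-1\}$. The power set $\mathcal P(\omega)$ carries the Cantor topology, the group operation $\oplus$ of symmetric difference, and the coin-tossing measure $\mu$. It splits into the family $\mathrm{Fin}$ of finite sets and the family $[\omega]^\omega$ of infinite sets. The increasing enumeration of an infinite set $x$ is $x(0)<x(1)<\cdots$. The *cylinder of length $m$* around $s$ is $[s]_m=\{x:x\cap m=s\cap m\}$.

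We write $x\subseteq^*y$ if $x\setminus y$ is finite. A family of subsets of $\omega$ is *centered* if its finite intersections are infinite. A *pseudointersection* of the family is an infinite set $a$ with $a\subseteq^*y$ for every member $y$. The cardinal $\mathfrak p$ is the least size of a centered family with no pseudointersection, and $\mathfrak d$ is the least size of a dominating family in $\omega^\omega$. We use the standard facts that $\mathfrak p$ is regular and $\aleph_1\le\mathfrak p\le\mathfrak d\le\mathfrak c$; see [2].

A set $A\subseteq\mathcal P(\omega)$ is *null-additive* if $A\oplus N$ is null for every null set $N$. The least size of a set that is not null-additive is $\operatorname{non}(\mathcal N_{\rm add})$.

An *open ω-cover* of a space is a family of proper open subsets such that every finite subset of the space is contained in one of them. A *γ-cover* is an infinite cover such that each point belongs to all but finitely many of its members. A space has *property γ* if every open ω-cover contains a γ-cover [5].

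A set $X\subseteq[\omega]^\omega$ with $|X|\ge\mathfrak p$ is a *$\mathfrak p$-generalized tower* [10] if for every $a\in[\omega]^\omega$ there are $b\in[\omega]^\omega$ and $S\subseteq X$ with $|S|<\mathfrak p$ such that
$$x\cap\bigcup_{k\in b}[a(k),a(k+1))\ \text{ is finite for all }x\in X\setminus S.$$

### The theorem

**Theorem.** *Assume $\mathfrak p=\operatorname{non}(\mathcal N_{\rm add})=\mathfrak d$. There is a set $X\subseteq[\omega]^\omega$ such that:*

1. *$X$ is a $\mathfrak p$-generalized tower.*
2. *$X\cup\mathrm{Fin}$ has property γ.*
3. *All continuous images of $X\cup\mathrm{Fin}$ in $\mathcal P(\omega)$ are null-additive.*
4. *$X$ is homeomorphic to a subset of $\mathcal P(\omega)$ that is not null-additive.*

Szewczak and Weiss [9, Theorem 2.2] proved these four conclusions from $\mathfrak p=\operatorname{non}(\mathcal N_{\rm add})=\mathfrak c$. Their hypothesis implies ours, because $\mathfrak p\le\mathfrak d\le\mathfrak c$.

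### Previous work

Under Martin's Axiom, Galvin and Miller [4] constructed a γ-set of size $\mathfrak c$ whose continuous real images are all null-additive. Bartoszyński [1] obtained an uncountable null-additive set from $\mathfrak d=\aleph_1$.

The only earlier proof of the Szewczak–Weiss theorem that I know is the original one. It builds a tower by diagonalizing against all sequences of open covers of a certain kind, with an inner recursion for each sequence. It then relies on two bodies of earlier work.

- For (2), it quotes the theorem of Szewczak and Włudecka [10, Theorem 4.1] on generalized towers. That theorem extends one of Orenshtein and Tsaban [6, Theorem 3.6]. Tsaban's simplified proof of the latter [7, Theorem 6] extracts an infinite sequence of γ-subcovers and diagonalizes through them by a bounding argument. See also [11, Section 8].
- For (3) and (4), it uses Zindulka's covering characterization of null-additivity (stated as [9, Theorem 2.3]), together with a reindexing lemma. That characterization rests on a theorem of Shelah [8]. See [12] for a recent treatment of such characterizations.

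### What is new

- **There is no diagonalization against covers.** By compactness, every sufficiently sparse set handles a given sequence of covers. A dominating tower is therefore enough, and one lemma serves for (1), (2) and (3).
- **Property γ is proved directly.** We find a single centered family of size less than $\mathfrak p$, and any pseudointersection of it gives the γ-cover.
- **Null-additivity is handled from its definition.** Part (3) follows from Borel–Cantelli and part (4) from Fubini. The theorems of Shelah and Zindulka are not needed.
- **The hypothesis is weaker.** In particular, it is consistent with $\mathfrak p<\mathfrak c$.

Some ingredients are borrowed, although all are proved below. The parity coding and the passage to a graph in (4) come from [9], where the trick is attributed to Rothberger. Our lemma is a relative of [4, Lemma 1.2] and [9, Lemma 2.8], which construct a set recursively from the given covers. Estimating a sum with a null set through small clopen sets is standard; compare [4, Theorem 7] and [1, Lemmas 4 and 5].

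## 2. The construction

Let $\kappa=\mathfrak p=\operatorname{non}(\mathcal N_{\rm add})=\mathfrak d$. Fix a set $Z=\{z_\alpha:\alpha<\kappa\}$ that is not null-additive, listed without repetitions. Fix functions $g_\alpha\in\omega^\omega$, for $\alpha<\kappa$, such that each $g\in\omega^\omega$ is bounded everywhere by some $g_\alpha$. To obtain them, close a dominating family under finite changes.

Recursively choose infinite sets $t_\alpha$, for $\alpha<\kappa$, as follows. Take a pseudointersection of the earlier sets, which exists since $\alpha<\mathfrak p$. Thin it out to a set $t_\alpha$ with $t_\alpha(n)\ge g_\alpha(n)$ for all $n$. Put
$$T_\alpha=\{2k,\,2k+1:k\in t_\alpha\},\qquad x_\alpha=\{2t_\alpha(n)+\mathbf 1_{z_\alpha}(n):n\in\omega\},$$
where $\mathbf 1_z$ is the characteristic function of $z$. Define
$$X=\{x_\beta:\beta<\kappa\},\qquad X_\alpha=\{x_\beta:\beta<\alpha\},\qquad Y=X\cup\mathrm{Fin},\qquad K_{\alpha,n}=\mathcal P(T_\alpha\cup n).$$

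The following properties are immediate.

**(A)** For every $g\in\omega^\omega$ there is $\alpha<\kappa$ with $|T_\alpha\cap g(n)|\le 2n$ for all $n$.

**(B)** If $\alpha\le\beta$, then $x_\beta\subseteq T_\beta\subseteq^*T_\alpha$. Hence each $K_{\beta,n}$ is contained in some $K_{\alpha,m}$, and each point of $Y\setminus X_\alpha$ belongs to $K_{\alpha,n}$ for all large $n$.

**(C)** $z_\alpha=\{n:x_\alpha(n)\text{ is odd}\}$. In particular, $|X|=\kappa$.

## 3. The compactness lemma

**Lemma.** *For each $n$, let $\mathcal U_n$ be a family of open subsets of $\mathcal P(\omega)$ such that every set of at most $8^n$ points of $\mathrm{Fin}$ is contained in a member of $\mathcal U_n$. Then there is $\alpha<\kappa$ such that, for every $n$, the set $K_{\alpha,n}$ is contained in a member of $\mathcal U_n$.*

*Proof.* The set $L_n=\{s\subseteq\omega:|s|\le 3n\}$ is closed in $\mathcal P(\omega)$, so it is a compact subset of $\mathrm{Fin}$. By hypothesis, its Cartesian power $(L_n)^{8^n}$ is covered by the open sets $U^{8^n}$ with $U\in\mathcal U_n$. It is therefore covered by finitely many products of cylinders, each contained in one of these open sets. Let $g(n)$ be the greatest length of a cylinder used. Then:

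> For any $8^n$ or fewer points $s\in L_n$, a single member of $\mathcal U_n$ contains all their cylinders $[s]_{g(n)}$.

Choose $\alpha$ for this function $g$ by (A). The set $(T_\alpha\cup n)\cap g(n)$ has at most $3n$ elements. So it has at most $8^n$ subsets, and they all belong to $L_n$. Their cylinders of length $g(n)$ cover $K_{\alpha,n}$. ∎

## 4. Proof of the theorem

### (1) Generalized tower

Given $a\in[\omega]^\omega$, let
$$W_k=\{x:x\cap[a(k),a(k+1))=\emptyset\}.$$
Each point of $\mathrm{Fin}$ belongs to all but finitely many of these open sets, so the Lemma applies to $\mathcal U_n=\{W_k:k\ge n\}$. Let $\alpha$ be the resulting ordinal. Since $T_\alpha\in K_{\alpha,n}$ for every $n$, the set $b=\{k:T_\alpha\in W_k\}$ is infinite. By (B), the sets $b$ and $S=X_\alpha$ are as required.

### (2) Property γ

Let $\mathcal U$ be an open ω-cover of $Y$. Let $\mathcal V$ be the family of clopen sets $V\subseteq\mathcal P(\omega)$ such that $V\cap Y$ is contained in a member of $\mathcal U$. Then $\mathcal V$ is countable, and every finite subset of $Y$ is contained in a member of $\mathcal V$.

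For each finite $F\subseteq X$, apply the Lemma with every $\mathcal U_n$ equal to $\{V\in\mathcal V:F\subseteq V\}$. This gives $\alpha(F)<\kappa$ such that each set $F\cup K_{\alpha(F),n}$ is contained in a member of $\mathcal V$.

Since $\kappa$ is regular and uncountable, there is $\delta<\kappa$ with $\alpha(F)\le\delta$ for all finite $F\subseteq X_\delta$. Indeed, choose $\delta_0<\delta_1<\cdots<\kappa$ so that $\delta_{j+1}$ bounds $\alpha(F)$ for all finite $F\subseteq X_{\delta_j}$, and let $\delta=\sup_j\delta_j$.

Consider the family
$$\mathcal K=\{F\cup K_{\delta,n}:F\subseteq X_\delta\text{ finite},\ n\in\omega\}.$$
It is closed under finite unions and has size less than $\mathfrak p$. By (B), it covers $Y$. Also by (B), each member $F\cup K_{\delta,n}$ is contained in some $F\cup K_{\alpha(F),m}$, and hence in a member of $\mathcal V$.

List $\mathcal V$ as $V_0,V_1,\dots$, repeating each member infinitely often. The sets
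$$\{i:K\subseteq V_i\},\qquad K\in\mathcal K,$$
form a centered family of size less than $\mathfrak p$. Let $I$ be a pseudointersection, and choose $U_i\in\mathcal U$ containing $V_i\cap Y$ for each $i\in I$. Every point of $Y$ belongs to $U_i$ for all but finitely many $i\in I$. As each $U_i$ is a proper subset of $Y$, no set occurs infinitely often in this sequence. Thus $\{U_i:i\in I\}$ is infinite and is a γ-cover of $Y$.

### (3) Continuous images

Let $\varphi:Y\to\mathcal P(\omega)$ be continuous, and let $N$ be null. There are clopen sets $C_n$ with $\mu(C_n)\le16^{-n}$ such that each point of $N$ belongs to $C_n$ for infinitely many $n$. To see this, take a sequence of cylinders $B_i$ with $\sum_i\mu(B_i)\le1$ that covers each point of $N$ infinitely often. Choose $0=i_0<i_1<\cdots$ with $\sum_{i\ge i_n}\mu(B_i)\le16^{-n}$, and put $C_n=\bigcup_{i_n\le i<i_{n+1}}B_i$.

Let $\mathcal U_n$ be the family of open sets $U\subseteq\mathcal P(\omega)$ such that $\varphi[U\cap Y]\oplus C_n$ is a union of at most $8^n$ translates of $C_n$. Since $C_n$ depends on finitely many coordinates, the translate $\varphi(y)\oplus C_n$ is a locally constant function of $y\in Y$. So every set of at most $8^n$ points of $\mathrm{Fin}$ has a neighborhood in $\mathcal U_n$.

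The Lemma now gives $\alpha<\kappa$ such that the sets
$$D_n=\varphi[K_{\alpha,n}\cap Y]\oplus C_n$$
satisfy $\mu(D_n)\le 8^n\cdot16^{-n}=2^{-n}$. If $y\in Y\setminus X_\alpha$ and $w\in N$, then $y\in K_{\alpha,n}$ for all large $n$, and $w\in C_n$ for infinitely many $n$. Thus $\varphi(y)\oplus w\in D_n$ for infinitely many $n$. Therefore
$$\varphi[Y]\oplus N\ \subseteq\ \bigl(\varphi[X_\alpha]\oplus N\bigr)\ \cup\ \bigcap_m\bigcup_{n\ge m}D_n .$$
The first set on the right is null because $|X_\alpha|<\operatorname{non}(\mathcal N_{\rm add})$. The second is null by the Borel–Cantelli lemma. Hence $\varphi[Y]$ is null-additive.

### (4) A copy that is not null-additive

Identify $\mathcal P(\omega)\times\mathcal P(\omega)$ with $\mathcal P(\omega)$ by interleaving coordinates. This preserves the topology, the group operation and the measure.

The map $x\mapsto\{n:x(n)\text{ is odd}\}$ is continuous on $X$, so $X$ is homeomorphic to its graph. By (C), this graph is
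$$G=\{(x_\alpha,z_\alpha):\alpha<\kappa\}.$$
Choose a null set $N$ such that $Z\oplus N$ is not null. Then $\mathcal P(\omega)\times N$ is null, whereas
$$G\oplus\bigl(\mathcal P(\omega)\times N\bigr)=\mathcal P(\omega)\times(Z\oplus N)$$
is not null, by Fubini's theorem. Thus $G$ is not null-additive. ∎

## 5. Remarks on the hypothesis

These remarks are not used in the proof.

**The hypothesis is strictly weaker than that of [9].** Countable sets are null-additive, and null-additive sets are null. So $\aleph_1\le\operatorname{non}(\mathcal N_{\rm add})\le\operatorname{non}(\mathcal N)$, where $\operatorname{non}(\mathcal N)$ is the least size of a non-null set. In the random and Sacks models, $\mathfrak d=\operatorname{non}(\mathcal N)=\aleph_1<\mathfrak c$ [2, Section 11]. Our hypothesis holds in both models, while $\mathfrak p=\mathfrak c$ fails.

**The cardinal $\mathfrak d$ cannot be replaced by the unbounding number $\mathfrak b$.** In the Cohen model, $\mathfrak b=\aleph_1$, and for every uncountable $A\subseteq\mathcal P(\omega)$ there is a null set $N$ with $A\oplus N=\mathcal P(\omega)$ (Carlson [3]). There $\mathfrak p=\operatorname{non}(\mathcal N_{\rm add})=\mathfrak b=\aleph_1$, but no uncountable set $X$ satisfies (3).
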